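# A criterion for the $p$-integrality of canonical coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Fuchsian operator over $\mathbb Q(z)$ with rational exponents, maximal unipotent monodromy at zero, and an overconvergent Frobenius structure of some period at $p$. We determine when its canonical coordinate $q$ lies in $\mathbb Z_p[[z]]$. One may take $L$ minimal, of order $n$. At every good prime, some power of $q$ is $p$-integral if and only if the period is one up to a twist of rank one. For almost every $p$, the series $q$ itself is $p$-integral if and only if, in addition, the exponents of $L$ satisfy $n-1$ linear inequalities that do not involve $p$.

## 1. Introduction

Let $\delta=z\,d/dz$ and let
$$L=\delta^n+a_{n-1}\delta^{n-1}+\dots+a_0\in\mathbb Q(z)[\delta],\qquad n\ge2,$$
be of MUM type, that is, every $a_i$ vanishes at $0$. Then $L$ has solutions $y_0=\mathfrak f$ and $y_1=\mathfrak f\log z+\mathfrak g$ with $\mathfrak f\in1+z\mathbb Q[[z]]$ and $\mathfrak g\in z\mathbb Q[[z]]$. Put $\omega=y_1/y_0$. We ask when the *canonical coordinate* $q=\exp\omega$ belongs to $R=\mathbb Z_p[[z]]$.

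Let $A$ be the companion matrix of $L$. A *Frobenius structure of period $h$* is a matrix $\Phi=(\phi_{i,j})$ with $\det\Phi\ne0$ and
$$\delta\Phi=A\Phi-p^h\Phi A(z^{p^h}).\tag{1}$$
It is *$p$-integral* if $h=1$ and $\Phi\in M_n(R)$. It is *overconvergent* if its entries lie in the field $E^\dagger$ of overconvergent analytic elements, recalled in Section 2.

Starting from a conjecture of Candelas, de la Ossa and van Straten [COS], Vargas-Montoya [V1] studied operators having a $p$-integral Frobenius structure with $|\phi_{1,1}(0)|=1$. His main theorem expresses the integrality of $q$ as a congruence between power series built from $y_0$ and $y_1$, to be checked for each $p$. We show that, for operators of the kind that geometry provides, his hypotheses are necessary for large $p$, and the congruence can be replaced by a condition on the Riemann scheme.

### 1.1. Main results

Call $L$ *minimal* if it is the minimal operator of $y_1$ over $\mathbb Q(z)$. Irreducible operators are minimal. In general, passing to the minimal operator does not change $q$ and preserves overconvergent Frobenius structures at good primes (Lemma 2.4).

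Suppose that $L$ is Fuchsian with rational exponents. Let $S$ consist of $0$, $\infty$ and all singular points, including the apparent ones. Let $\rho_{s,1}\le\dots\le\rho_{s,n}$ be the exponents at $s$, and put
$$d_k(L)=\sum_{s\in S}(\rho_{s,1}+\dots+\rho_{s,k})-\binom k2(\#S-2).$$
A prime $p$ is *good* if $L\in R[\delta]$, the exponents lie in $\mathbb Z_p$, and the points of $S$ have distinct reductions. Let $\mathcal P$ be the set of good primes at which $L$ has an overconvergent Frobenius structure of some period.

**Theorem 1.1.** *Let $L$ be minimal, of MUM type, and Fuchsian with rational exponents.*

*(1) For every $p\in\mathcal P$, the following are equivalent:*

- *(a) $q^m\in R$ for some integer $m\ge1$;*
- *(b) $L$ has a $p$-integral Frobenius structure;*
- *(c) $L$ has period one up to a twist: there are $\Phi\in GL_n(E^\dagger)$ and $g\in E^\dagger$ with $\delta\Phi=A\Phi-p\Phi A(z^p)+g\Phi$.*

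*(2) For almost every $p\in\mathcal P$ at which these conditions hold, the structure in (b) can be chosen with $\phi_{1,1}(0)=1$, and $q^p\in R$.*

*(3) For almost every $p\in\mathcal P$, the following are equivalent:*

- *(a′) $q\in R$;*
- *(b′) $L$ has a $p$-integral Frobenius structure with $\phi_{1,1}(0)=1$ and $\phi_{i,j}\in p^{j-1}R$ for all $i,j$;*
- *(c′) condition (c) holds and $d_k(L)\ge0$ for $1\le k<n$.*

The inequalities can always be achieved by a change of cyclic vector, and their failure can be located in the expansion of $q$.

**Theorem 1.2.** *Let $L$ be as in Theorem 1.1, with $\mathcal P$ infinite.*

*(1) $L$ is equivalent over $\mathbb Q(z)$ to a MUM operator $L^*$ with $d_k(L^*)\ge0$ for all $k$.*

*(2) If some $d_k(L)$ is negative, there is an integer $m\ge1$ such that, for almost every $p\in\mathcal P$ satisfying (c), the first coefficient of $q$ outside $\mathbb Z_p$ is that of $z^{mp+1}$.*

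**Corollary 1.3.** *Let $L$ be as in Theorem 1.1, and suppose that $\mathcal P$ contains almost every prime. Then $q(Nz)\in\mathbb Z[[z]]$ for some integer $N\geq 1$ if and only if all $d_k(L)\ge0$ and (c) holds for almost every $p$. If some $d_k(L)<0$, then $q$ is $p$-integral for only finitely many $p$.*

The last statement holds for every prime in the setting of [V1], with no assumption on $\phi_{1,1}(0)$. Let $\Lambda(\sum c_jz^j)=\sum c_{pj}z^j$.

**Theorem 1.4.** *Let $L\in R[\delta]$ be a MUM operator with a $p$-integral Frobenius structure. Then $y_0,\delta\omega\in1+zR$, and*
$$q\in R\iff \mathfrak g\,\Lambda\mathfrak f-p\,\mathfrak f\,\Lambda\mathfrak g\in pR .$$

Some comments on the hypotheses follow.

- If $L$ is a factor of the Gauss–Manin connection of a smooth projective family over $\mathbb Q(z)$, then $\mathcal P$ contains almost every prime. Indeed, that connection is semisimple and has an overconvergent Frobenius structure for almost every $p$ [Be], and Frobenius pull-back permutes the classes of its indecomposable summands (compare [V2]). For general $L$, membership in $\mathcal P$ is a hypothesis. We use overconvergence, which the definition of strong Frobenius structure in [V1] does not require.

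- The quintic operator $\delta^4-5z\prod_{j=1}^4(5\delta+j)$ has $(d_1,d_2,d_3)=(\frac15,\frac35,\frac15)$. Replace its solutions $y$ by $y+z\delta y$. The new operator is again irreducible and Picard–Fuchs, and has the same matrix $\Phi(0)$. By Lemma 5.2 it violates the inequalities. Thus the conclusion of the conjecture in [COS] does not by itself imply that $q$ is integral.

- The operator $\delta^2-\frac z{1+z}\delta$ has $y_0=1$, $q=ze^z$ and $d_1=-1$. It has the $p$-integral Frobenius structure
$$\begin{pmatrix}1&(pz-z^p)/(1+z^p)\\0&p(1+z)/(1+z^p)\end{pmatrix}.$$
The congruences of [V1] hold although $q\notin R$. The proof of their sufficiency divides by $\delta y_0$ modulo $p$, so it needs $\delta y_0\not\equiv0$. Our criteria do not.

### 1.2. Strategy of the proof

Section 2 collects facts on overconvergence, and Section 3 proves Theorem 1.4 by means of Frobenius antecedents. In Section 4 we prove (1) of Theorem 1.1. If a power of $q$ is integral, the tensor product of $L$ with its Frobenius pull-back has an extra bounded solution. Iterating $\Lambda$ gives a linear relation over $E^\dagger$, and differential Galois theory turns that relation into a twist.

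Section 5 interprets the $d_k(L)$ as degrees. In Section 6 we show that an antecedent always has nonnegative degrees modulo $p$, and we lift one to characteristic zero to obtain $L^*$. Section 7 compares the canonical coordinates of $L$ and $L^*$.

### 1.3. Previous results and comparison

The closest works are [V1] and the paper of Beukers and Vlasenko [BV]. The latter proves (b′)⇒(a′), and Theorem 1.1 gives the converse. In [V1] it is shown that (b) implies $y_0\in R$, and that $\delta\omega,q^p\in R$ when $|\phi_{1,1}(0)|=1$. Vologodsky [Vo] approaches integrality for families of Calabi–Yau varieties through Fontaine–Laffaille modules. For hypergeometric operators, integrality was proved in [LY, KR], and the integral cases were classified in [Ro, DRR] using Dwork's congruences. Theorem 1.1 requires neither a family of varieties nor explicit coefficients.

Several ideas are borrowed. Antecedents go back to Christol, and Lemma 3.1 is a form of the construction in [V1, §4]. The implication (a)⇒(c) is related to theorems of de Jong [dJ] and Tsuzuki [Ts]; our argument imitates the ordinary projector for $p$-adic modular forms. Roques [Ro] used differential Galois theory to compare canonical coordinates. Formulas like Lemma 5.1 are known for Hodge bundles [DHT, EKMZ]. The stability arguments follow Simpson [Si] and Lan–Sheng–Zuo [LSZ], and the recovery of a filtration modulo $p$ from Frobenius is Mazur's idea.

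## 2. Overconvergent Frobenius structures and MUM operators

Let $\mathcal E$ be the field of series $\sum_{j\in\mathbb Z}c_jz^j$ over $\mathbb Q_p$ whose coefficients are bounded and tend to $0$ as $j\to-\infty$. It carries the Gauss norm, the operator $\Lambda$ and the map $\varphi f=f(z^p)$, and $\Lambda(f\varphi(g))=\Lambda(f)g$. We set $\varphi(\log z)=p\log z$. The Dieudonné–Dwork lemma [DGS, Chap. II] gives
$$q^m\in R\iff m(p\omega-\varphi\omega)\in pR.\tag{2}$$

Let $\mathcal O^\dagger\subset\mathcal E$ consist of the sums $\sum_{i\ge0}p^iP_i/Q^{i+1}$ with $P_i,Q\in\mathbb Z_p[z]$, $Q\not\equiv0\bmod p$ and $\deg P_i=O(i)$. This is a discrete valuation ring with residue field $\mathbb F_p(z)$, and $E^\dagger=\mathcal O^\dagger[1/p]$.

**Lemma 2.1.** *The field $E^\dagger$ is preserved by $\Lambda$. Let $B\in M_r(E^\dagger)$ be such that the products $B\varphi^h(B)\cdots\varphi^{kh}(B)$ are bounded. For a row $x\in(E^\dagger)^r$ put $\psi x=\Lambda^h(xB)$. Then a subsequence of $(\psi^kx)$ converges in the Gauss norm to an element of $(E^\dagger)^r$.*

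*Proof.* Fix $Q$ as above and $b\ge\deg Q$. Put
$$\mathcal Q_j=\{P/Q^j:P\in\mathbb Z_p[z],\ \deg P\le jb\},\qquad \mathcal B=\sum_{i\ge0}p^i\mathcal Q_{i+1},$$
where infinite sums are allowed. Then $\mathcal B$ is compact, and every finite subset of $\mathcal O^\dagger$ lies in some such $\mathcal B$.

Write $Q^p=\varphi Q-pQ_1$ and expand $(\varphi Q-pQ_1)^{-j}$. This gives $\Lambda\mathcal Q_{pj}\subset\sum_ip^i\mathcal Q_{j+i}$. Since $\mathcal B\cdot\mathcal B\subset\sum p^i\mathcal Q_{i+2}$ and $i+2\le p(i+1)$, we get $\Lambda(\mathcal B\cdot\mathcal B)\subset\mathcal B$. As $1\in\mathcal B$, this proves the first assertion, and the second when $B$ has entries in $\mathcal O^\dagger$.

In general, $\sum_k\psi^k((\mathcal O^\dagger)^r)$ is a bounded $\mathcal O^\dagger$-module, hence free of rank $r$, and $\psi$ preserves it. In a basis of this module, $\psi$ is given by a matrix $B'$ such that $\Lambda^h(z^aB')$ is integral for all $a\in\mathbb Z$. So $B'$ is integral, and the first case applies. ∎

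Let $\mathcal F$ be $\mathcal E$ or $E^\dagger$, so that $\mathcal F=\bigoplus_{a=0}^{p-1}z^a\varphi(\mathcal F)$. For a differential module $H$ over $\mathcal F$, put $\varphi^*H=\mathcal F\otimes_\varphi H$, with $\delta(1\otimes x)=p\otimes\delta x$. A *lattice* of $H$ is a $\delta$-invariant module over the valuation ring, spanned by a basis of $H$.

Let $M_{\mathbb Q}=\mathbb Q(z)[\delta]/\mathbb Q(z)[\delta]L$. Let $e$ be the class of $1$ and $\mathbf e$ the column $(\delta^ie)_{0\le i<n}$. A solution $y$ of $L$ defines a linear form $x\mapsto y(x)$ commuting with $\delta$, with $y(e)=y$. Put $M=M_{\mathbb Q}\otimes E^\dagger$. An overconvergent Frobenius structure is an isomorphism $M\cong\varphi^{h*}M$. Condition (c) says that $\varphi^*M\cong M\otimes\chi$ with $\chi$ of rank one.

For the rest of this section let $p\in\mathcal P$ and $W=W(\overline{\mathbb F}_p)$. Inertia fixes the points of $S$, because their reductions are distinct. Complete $S$ to a set of representatives in $\mathbb P^1(W)$ of $\mathbb P^1(\overline{\mathbb F}_p)$. Let $\nu$ be the least common denominator of the exponents. At a representative $s$, define $u$ by $u^\nu=z-s$, or by $u^\nu=1/z$ at infinity, and put $\theta=u\,d/du$.

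Let $\mathcal R_s$ be the Robba ring in $u$ over $W[1/p]$, let $\mathcal R_s^+$ be its subring of power series, and let $\mathcal E_s$ be its field of bounded elements. At $s=0$ we instead take $u=z$ and use $\mathbb Z_p$ in place of $W$. The field $E^\dagger$ embeds isometrically in $\mathcal E_s$, and $\mathcal E_s\cap\mathcal R_s^+=W[[u]][1/p]$.

**Definition 2.2.** Let $H$ be a differential module over $E^\dagger$. A basis of $H\otimes\mathcal E_s$ is *local* if a matrix invertible over $\mathcal R_s^+$ changes it into a basis on which $\theta$ acts by a constant nilpotent matrix. The module $H$ is *tame* if its generic radius of convergence is $1$ and it has a local basis at every $s$.

Local bases are compatible with duals, tensor products and exterior powers. We use Christol's transfer theorem ([Ch]; see also [DGS, Chaps. V and VI]) in the following form.

**(T)** *Suppose the generic radius of convergence is $1$. A basis is local if the matrix of $\theta$ consists of analytic elements on $|u|<1$ and is nilpotent at $u=0$.*

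In particular, any basis of a tame module is local at almost every $s$.

**Lemma 2.3.** *Let $H$ have a local basis at $s$.*

*(1) A nonzero horizontal vector of $H\otimes\mathcal E_s$ has coordinates in $W[[u]][1/p]$, not all vanishing at $0$.*

*(2) If $\chi\subset H$ is a submodule of rank one, then $\chi\otimes\mathcal E_s$ is spanned by a horizontal vector.*

*Proof.* Work over $\mathcal R_s$, in a basis where $\theta$ has a constant, strictly triangular matrix. Horizontal vectors have constant coordinates in this basis, which gives (1).

If $\theta x=gx$ with $g\in\mathcal E_s$ and $x\ne0$, then some nonzero coordinate $f$ of $x$ satisfies $\theta f=gf$. So $f$ has no zeros near $|u|=1$. It is therefore a unit of $\mathcal R_s$, and such units are bounded. The vector $x/f$ proves (2). ∎

Applying (1) to $\operatorname{Hom}$, we see that morphisms have matrices over $W[[u]][1/p]$ in local bases. In particular, all local bases span the same $W[[u]][1/p]$-module $H_s$.

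**Lemma 2.4.** *Let $p\in\mathcal P$, with $L$ not necessarily minimal. Then $M$ is tame. It has at most one submodule of each rank, and each submodule is defined over $\mathbb Q(z)$ and preserved by Frobenius.*

*Proof.* A Frobenius structure forces the generic radius to be $1$ [Ke, Chap. 17]. By (T), $\mathbf e$ is local at $0$ and at every $s\notin S$. At $s\in S$, the matrix of $\theta$ in the basis $(\theta^ie)$ has no pole in $|u|<1$ and has integer eigenvalues at $0$. Shearing transformations make these eigenvalues zero, and (T) applies.

The solution space $V$ of $L$ thus lies in $\mathcal R_0^+[\log z]$, and $\partial=d/d\log z$ acts on it with one Jordan block. A submodule $H\subset M$ is determined by its annihilator in $V$, which is $\partial$-invariant. So $H$ is determined by its rank, and Frobenius preserves it.

Apply Lemma 2.3 to $\det H$, inside an exterior power of $M$. It shows that the ratios of the Plücker coordinates of $H$ in the basis $\mathbf e$ extend meromorphically to every residue disc. Being overconvergent, they are meromorphic on $\mathbb P^1$, hence rational. So $H$ corresponds to a monic right factor of $L$ over $\mathbb Q_p(z)$. The solution space of this factor is $\ker\partial^k$ for some $k$, so its coefficients also lie in $\mathbb Q((z))$, and hence in $\mathbb Q(z)$. ∎

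A right factor of order at least two annihilates $y_1$. A minimal $L$ is therefore either irreducible, or its module has exactly one proper nonzero submodule $M^\flat$, of rank $n-1$. This description is the same over $\mathbb Q(z)$, $\mathbb C(z)$ and $E^\dagger$.

## 3. Antecedents and proof of Theorem 1.4

In this section $p$ is any prime. A *MUM vector* of a differential module of rank $n$ over $\mathcal F$ is a cyclic vector $x$ whose monic annihilator lies in $\delta^n+zR[\delta]$. The vectors $\delta^ix$, $0\le i<n$, then span a lattice $\mathcal L(x)$. If $x$ is a MUM vector, so is $1\otimes x$.

**Lemma 3.1.** *Let $H$ have a lattice, and let $x=\sum_{a=0}^{p-1}z^a\otimes x_a$ be a MUM vector of $\varphi^*H$. Then $x_0$ is a MUM vector, $\mathcal L(x)=\mathcal L(1\otimes x_0)$, and $x=P(1\otimes x_0)$ for some $P\in1+zR[\delta]$. If $(\mathfrak f,\mathfrak g)$ is the pair of series attached to $x$, then the pair attached to $x_0$ is $(\Lambda\mathfrak f,p\Lambda\mathfrak g)$.*

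*Proof.* On $z^a\otimes H$ the derivation acts as $a+p\delta$. Since $H$ has a lattice, the operators $D_k=(1-\delta^{p-1})^{p^k}$ converge to the projection onto $1\otimes H$.

Let $H^+$ be the span of the $\delta^ix$ over $R\cap\mathcal F$. It is closed and $\delta$-invariant. On $H^+/zH^+$ the operator $\delta$ is nilpotent, so there $D_k$ tends to the identity. Therefore
$$1\otimes p^i\delta^ix_0=\delta^i(1\otimes x_0)\equiv\delta^ix\pmod{zH^+}\qquad(i\ge0).$$
The cases $i<n$ show that $x_0$ is cyclic, and give $P$ and the equality of lattices. The case $i=n$ shows that the lower coefficients of the annihilator of $x_0$ lie in $zR[1/p]$.

The span of all the $\delta^ix_0$ over the valuation ring is bounded, so it is a lattice. Its reduction is a cyclic differential module of dimension $n$. By Nakayama's lemma, the first $n$ of these vectors span it. Hence the coefficients lie in $zR$.

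Finally, for a solution $y$, the coefficientwise limit of $D_ky$ is a solution of the annihilator of $1\otimes x_0$. This limit consists of the terms $z^j(\log z)^i$ of $y$ with $p\mid j$, which proves the last assertion. ∎

We call $x_0$ the *antecedent* of $x$. Suppose that the module $M$ of $L$ over $\mathcal F$ satisfies $M\cong\varphi^{h*}M$. Put $M_j=\varphi^{(h-j)*}M$ for $0\le j\le h$, and extend periodically. Then $M_j\cong\varphi^*M_{j+1}$, and taking antecedents gives MUM vectors $e_j\in M_j$ with $e_0=e$.

We shall use the following form of Leibniz's rule. For $P\in R[\delta]$ and $f\in R$, there is $Q\in R[\delta]$ such that, for all $w$,
$$P(fw)=wP(f)+Q(\delta w).\tag{3}$$
If $P\in1+zR[\delta]$, then $Q\in zR[\delta]$.

**Proposition 3.2.** *Let $L\in R[\delta]$ be a MUM operator of order $n\ge1$ with a Frobenius structure in $GL_n(\mathcal E)$. Then $y_0\in1+zR$. If $n\ge2$, then $\delta\omega\in1+zR$ and*
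$$\omega-p^{-1}\varphi\omega_1\in zR,\qquad\text{where }\ \omega_1=\log z+p\Lambda\mathfrak g/\Lambda\mathfrak f .$$

*Proof.* Let $f_j$ and $f_j\omega_j$ be the first two solutions attached to $e_j$. The operator $P_j$ of Lemma 3.1 sends their images under $\varphi$, at index $j+1$, to solutions at index $j$. Comparing modulo $z$ and using (3), we get
$$f_j=P_j(\varphi f_{j+1}),\qquad \omega_j=p^{-1}\varphi\omega_{j+1}+f_j^{-1}Q_j(\varphi(\delta\omega_{j+1})).$$
If all the $f_j$ are integral modulo $z^r$, the first identity makes them integral modulo $z^{pr}$. So all $f_j\in1+zR$, and $Q_j\in zR[\delta]$. Apply $\delta$ to the second identity. The same induction gives $\delta\omega_j\in1+zR$, and the congruence follows. ∎

*Proof of Theorem 1.4.* A $p$-integral Frobenius structure lies in $GL_n(\mathcal E)$. By Proposition 3.2 and (2), $q\in R$ if and only if $\omega-\omega_1\in pR$. Multiply by the unit $\mathfrak f\Lambda\mathfrak f$. ∎

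Let $\mathbf y_i$ be the column $(\delta^jy_i)_{0\le j<n}$. By Proposition 3.2,
$$\mathbf y_1=\omega\mathbf y_0+\mathbf r,\qquad \mathbf r=(0,r_2,\dots,r_n)^t\in R^n.\tag{4}$$

**Lemma 3.3.** *Let $L\in R[\delta]$ be a MUM operator with a Frobenius structure $\Phi\in M_n(R[1/p])$ of period $h$. Then $\phi_{1,1}(0)\ne0$. If $\phi_{1,1}(0)=1$, then*
$$\Phi\varphi^h\mathbf y_0=\mathbf y_0,\qquad\Phi\varphi^h\mathbf y_1=p^h\mathbf y_1+c\,\mathbf y_0\quad(c\in\mathbb Q_p),$$
*and the products $\Phi\varphi^h(\Phi)\cdots\varphi^{kh}(\Phi)$ are bounded.*

*Proof.* The column $\Phi\varphi^h\mathbf y_0$ is a nonzero power series solution, so it equals $\phi_{1,1}(0)\mathbf y_0$. The formula for $\mathbf y_1$ follows by comparing coefficients of $\log z$.

We show by induction on $n$ that, for some $U\in GL_n(R)$, the matrix $U\Phi\varphi^h(U)^{-1}$ is upper triangular with diagonal $1,p^h,\dots,p^{(n-1)h}$. After dividing the solutions by the unit $y_0$, we have $L=L'\delta$, and the first column of $\Phi$ is $(1,0,\dots,0)^t$. The lower right block is a Frobenius structure for the MUM operator $L'$. The $(1,2)$ entry of (1) at $z=0$ gives $\phi_{2,2}(0)=p^h$, so the induction proceeds.

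Conjugation by a constant diagonal matrix makes this triangular matrix integral. Hence the products are bounded. ∎

## 4. Proof of (1) of Theorem 1.1

**(c)⇒(b).** The module $\chi$ embeds in $\operatorname{Hom}(M,\varphi^*M)$, and the bases $\mathbf e$ and $1\otimes\mathbf e$ are local at $0$. By Lemma 2.3, equation (1) with $h=1$ has a nonsingular solution in $M_n(R[1/p])$. Multiply it by a power of $p$.

**(b)⇒(a).** Divide $\Phi$ by $\phi_{1,1}(0)$. Lemma 3.3 and (4) give
$$p\omega-\varphi\omega+c=y_0^{-1}\sum_{j\ge2}\phi_{1,j}\,\varphi(r_j),\tag{5}$$
where $c$ is the constant term of the right side. This side is bounded, so (2) applies.

**(a)⇒(c).** Let $\Phi$ be an overconvergent Frobenius structure of period $h$. By Lemma 2.3 its entries lie in $R[1/p]$, and we normalize it by $\phi_{1,1}(0)=1$. Adding $c\,y_0/(p^h-1)$ to $y_1$, we may assume $\Phi\varphi^h\mathbf y_1=p^h\mathbf y_1$.

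*First step: a linear relation over $E^\dagger$.* The columns $\mathbf y_0'=\varphi\mathbf y_0$ and $\mathbf y_1'=p^{-1}\varphi\mathbf y_1$ are solutions of $\varphi^*M$. Put
$$\eta=\mathbf y_0\otimes\mathbf y_0',\qquad\xi=\mathbf y_1\otimes\mathbf y_0'-\mathbf y_0\otimes\mathbf y_1',\qquad B=\Phi\otimes\varphi(\Phi).$$
By (a) and (2), $\omega-p^{-1}\varphi\omega\in R[1/p]$. So, by (4), both $\eta$ and $\xi$ have entries in $R[1/p]$. Moreover $B\varphi^h\eta=\eta$ and $B\varphi^h\xi=p^h\xi$. With $\psi$ as in Lemma 2.1,
$$(\psi^kx)\,\xi=p^{kh}\Lambda^{kh}(x\xi),\qquad(\psi^kx)\,\eta=\Lambda^{kh}(x\eta).$$
Take $x=(1,0,\dots,0)$. By Lemmas 2.1 and 3.3, the sequence $\psi^kx$ has a limit point $v$ over $E^\dagger$. Then $v\xi=0$, whereas $v\eta$ has constant term $1$.

*Second step: the Galois group.* The solution spaces $V$ of $M$ and $V'$ of $\varphi^*M$ are defined in the fraction field of $\mathcal R_0[\log z]$, whose constants are $\mathbb Q_p$. Let $G$ be the differential Galois group of $M\oplus\varphi^*M$ over $E^\dagger$. It is an algebraic group over $\mathbb Q_p$, and taking solutions identifies the tensor category generated by these modules, contravariantly, with its representations [De, §9]. Its Lie algebra contains $\partial$, which has one Jordan block on each of $V$ and $V'$.

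View $v$ as an element of $M\otimes\varphi^*M$. The solutions vanishing at $v$ form a subrepresentation. Hence the subrepresentation $U\subset V\otimes V'$ generated by $\xi$ does not contain $\eta$. By periodicity, $M$ and $\varphi^*M$ have submodules of the same ranks. It remains to show that $V'$ is a twist of $V$ by a character.

*Third step: the irreducible case.* Here $G$ is reductive, and $\partial$ lies in the derived algebra $\mathfrak s$ of its Lie algebra. Both $V$ and $V'$ are absolutely irreducible under $\mathfrak s$, because $\partial$ has one block.

Over $\overline{\mathbb Q}_p$, choose a Borel subalgebra containing $\partial$, with Chevalley generators $D_i^\pm$. The highest weight vector of $V$ is $y_0$. Each $D_i^-y_0$ lies in $\ker\partial^2=\langle y_0,y_1\rangle$. The nonzero ones have distinct weights, different from that of $y_0$, so exactly one of them is nonzero. Thus the highest weight of $V$ is a multiple $a\varpi_i$ of a fundamental weight, and $D_j^+y_1\ne0$ exactly for $j=i$. Similarly $V'$ has highest weight $a'\varpi_{i'}$.

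If $i\ne i'$, then $D_i^+\xi$ is a nonzero multiple of $\eta$, which is impossible. So $i=i'$. Since $\dim V=\dim V'$, Weyl's dimension formula gives $a=a'$. Therefore $\operatorname{Hom}_{\mathfrak s}(V,V')$ is a one-dimensional representation of $G$, and it is the required character.

*Fourth step: the reducible case.* Now the lines spanned by $y_0$ and $y_0'$ are the only proper nonzero subrepresentations of $V$ and $V'$. The representation
$$Z=V\otimes y_0'+y_0\otimes V'$$
has dimension $2n-1$ and contains $U$. Since $\eta\notin U$, the space $U$ meets both summands trivially. It therefore embeds in $Z/(y_0\otimes V')$, which is irreducible of dimension $n-1$. So $\dim U=n-1$, and both summands are isomorphic to $Z/U$. ∎

## 5. Degrees and exponents

Let $C$ be a field and $H$ a finite-dimensional vector space over $C(z)$. Suppose that for every $s\in\mathbb P^1(\overline C)$ we are given a *stalk*: a $\overline C[[u]]$-module spanned by a basis of $H\otimes\overline C((u))$. We require a fixed basis of $H$ to span almost all stalks. Subspaces, quotients and exterior powers inherit stalks.

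The stalk at $s$ defines an order function $\operatorname{ord}_s$, normalized so that $z-s$, or $1/z$, has order $1$. Put $\deg H=\sum_s\operatorname{ord}_s w$, where $w$ is any generator of $\det H$. The degree is additive in exact sequences, and it has the following property.

**(D)** *A linear bijection $X\to Y$ that maps stalks into stalks gives $\deg X\le\deg Y$. Equality holds exactly when it is bijective on all stalks.*

Applying (D) to $X/(X\cap Y)\to(X+Y)/Y$, we obtain
$$\deg X+\deg Y\le\deg(X+Y)+\deg(X\cap Y).\tag{6}$$
For a cyclic vector $x$ of a differential module with stalks, put
$$F_k(x)=\langle x,\delta x,\dots,\delta^{k-1}x\rangle,\qquad d_k(x)=\deg F_k(x).$$

On $M_{\overline{\mathbb Q}}$ we take Deligne's stalks, the unique $\theta$-invariant ones with nilpotent residue. In rank one, the orders of a generator are its exponents, and their sum is zero. So $M_{\overline{\mathbb Q}}$ has degree zero, and so does $M^\flat$ when $L$ is reducible.

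**Lemma 5.1.** *We have $d_k(e)=d_k(L)$.*

*Proof.* Fix $s\in S$. The stalk is $V_*[[u]]$, where $\theta$ is nilpotent on the $\overline{\mathbb Q}$-space $V_*$. By Fuchs's criterion, the $\overline{\mathbb Q}[[u]]$-span $J$ of $e,\dots,\theta^{n-1}e$ is $\theta$-invariant. Hence $J=\prod_ju^jV_j$ for an increasing chain of $\theta$-invariant subspaces $V_j\subset V_*$.

So there is a basis $(m_i)$ of $V_*$ such that the $u^{r_i}m_i$ form a basis of $J$, with $r_1\le\dots\le r_n$. The $r_i$ are the eigenvalues of $\theta$ on $J/uJ$, so $\operatorname{ord}_su^{r_i}=\rho_{s,i}$. We may arrange that the vectors with $i>k$ span a $\theta$-invariant subspace of $J/uJ$.

Every coordinate of $e\wedge\theta e\wedge\dots\wedge\theta^{k-1}e$ has order at least $\rho_{s,1}+\dots+\rho_{s,k}$. Equality holds for the coordinate on $m_1\wedge\dots\wedge m_k$, because $e$ is cyclic in the quotient of $J/uJ$ by that subspace.

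Replacing $\theta$ by $\delta$ lowers the order by $\binom k2$ when $s\neq0,\infty$, and does not change it at $0$ and $\infty$. Outside $S$ the order is zero. Summing over $s$ proves the lemma. ∎

Call a sequence $(t_1,\dots,t_{n-1})$ *positive* if all $t_k>0$, except that $t_1=0$ is allowed when $L$ is reducible. A cyclic vector $x$ is *positive* if the sequence $(d_k(x))$ is.

**Lemma 5.2.** *Suppose that $L$ is irreducible or that $n\ge3$. Let $x,x'\in M_{\overline{\mathbb Q}}$ be cyclic, with $x'$ positive and all $d_k(x)\ge0$. Then $x$ and $x'$ are proportional.*

*Proof.* Otherwise $x=\sum_{i\le r}c_i\delta^ix'$ with $c_r\ne0$ and $1\le r<n$. Then $F_r(x')$ and $F_{n-r}(x)$ are complementary, and (6) gives $d_r(x')\le0$. So $L$ is reducible, $r=1$ and $n\ge3$.

Now $F_2(x')$ and $F_{n-1}(x)$ span the whole space and meet in $F_1(x)$. By (6), $d_1(x)>0$. But $F_1(x)$ is complementary to $M^\flat$, so $d_1(x)\le0$, a contradiction. ∎

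Consider a vector
$$e^*=\sum_{i<n}c_i\delta^ie,\qquad c_i\in\mathbb Q(z)\text{ regular at }0,\quad c_0(0)=1.\tag{7}$$
The matrix expressing $(\delta^ie^*)$ in terms of $\mathbf e$ has value $\sum c_i(0)A(0)^i$ at $0$. This value is invertible and commutes with $A(0)$. So $e^*$ is cyclic, and its annihilator $L^*$ is of MUM type, with $\omega^*=y_1(e^*)/y_0(e^*)-c_1(0)$.

**Lemma 5.3.** *If $\omega^*=\omega$, then $d_k(L^*)=d_k(L)$ for all $k$.*

*Proof.* If $n=2$, the solutions of $L^*$ are those of $L$ multiplied by a single function. Its square is a ratio of Wronskians, hence rational. The exponents are shifted by its orders, whose sum is zero, so $d_1$ is unchanged. For $n\ge3$ we show that $e^*$ is proportional to $e$.

Suppose $L$ is reducible. Write $e^*=\lambda e+x$ with $x\in M^\flat$. The hypothesis says that $y_1(x)$ is a constant multiple of $\lambda y_0$. But $y_1$ is injective on $M^\flat$, which is irreducible of rank at least two, while $\lambda y_0$ satisfies an equation of order one. So $x=0$.

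Suppose $L$ is irreducible. Its Galois group over $\mathbb C(z)$ is reductive, so $\partial$ belongs to an $\mathfrak{sl}_2$-triple in the Lie algebra. Let $D$ be the lowering operator. The $D^jy_0$ span $V$, and $Dy_0=ay_1+by_0$ for constants $a,b$. Consider the polynomials in $t$
$$P(t)=(\exp(tD)y_0)(e),\qquad P^*(t)=(\exp(tD)y_0)(e^*).$$
By hypothesis, the logarithmic derivative of $P^*/P$ with respect to $t$ takes the constant value $ac_1(0)$ at $t=0$. Applying the automorphisms $\exp(tD)$, we see that it takes this value at every $t\in\mathbb C$. It vanishes at $t=\infty$, so it is zero. Hence $y(e^*)=\lambda y(e)$ for all $y\in V$, with a single $\lambda$. Therefore $e^*\wedge e=0$. ∎

## 6. Stable lattices

In this section $p\in\mathcal P$ and $p>n$. We discard finitely many primes whenever convenient.

Let $\mathcal L$ be a lattice in a tame module $H$, and let $\mathcal L_s$ be its span over the valuation ring of $\mathcal E_s$. There is a local basis that is also a basis of $\mathcal L_s$; we call it *integral*. To find one, start with a local basis inside $\mathcal L_s$. If it is dependent modulo $p$, take a relation over $\overline{\mathbb F}_p[[u]]$ with one coefficient equal to $1$. Lift this combination, divide it by $p$, and substitute it for the corresponding vector. The index decreases, so the process stops.

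The $W[[u]]$-span of an integral local basis is $H_s\cap\mathcal L_s$. Its reduction defines a stalk of $\overline{\mathcal L}=\mathcal L/p\mathcal L$. A morphism that sends one lattice into another maps stalks into stalks. The degree of $\overline{\mathcal L}$ depends only on $\det H$, and we denote it by $\deg H$.

For each $s\in S$, choose a basis of the stalk of $M_{\overline{\mathbb Q}}$ adapted to the flag $(F_k(e))$, with coordinates in $\overline{\mathbb Q}(u)$. For almost every $p$, these bases are integral local bases of $\mathcal L(e)$, by (T). At the other points, $\mathbf e$ is one. Thus $d_k(\bar e)=d_k(L)$ and $\deg M=0$.

**Lemma 6.1.** *Let $H$ be tame of rank $n$ and degree zero, and let $x\in H$ be a MUM vector. Then $\varphi^*H$ is tame of degree zero. The reduction of $\mathcal L(1\otimes x)$ has exactly one $\delta$-invariant subspace $X_k$ of each codimension $k$, and*
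$$-\deg X_k\le p\,d_k(\bar x).$$
*Equality holds if $\mathcal L(x)$ has, at every $s$, an integral local basis adapted to the flag $(F_k(x))$.*

*Proof.* Extend $\varphi$ to $\mathcal E_s$, acting on $W$ by its Frobenius $\sigma$. For $s\ne0,\infty$ the extension is
$$\varphi(u)=u^p\left(\frac{(s+u^\nu)^p-\sigma(s)}{u^{\nu p}}\right)^{1/\nu},$$
and the expression in parentheses lies in $1+pW[1/u]$. At $0$ and $\infty$ we have $\varphi(u)=u^p$. Also extend $\sigma$ by $\sigma(u)=u^p$, and put $c=\log(u^p/\varphi(u))$, which is divisible by $p$.

Let $(m_i)_{0\le i<n}$ be an integral local basis of $\mathcal L(x)$, and let $\Gamma\in M_n(W[[u]])$ be the matrix of $\theta$. Consider the Taylor series [Ke, §17.3]
$$m_i^\sigma=\sum_{j\ge0}\frac{c^j}{j!}\otimes\theta^jm_i .$$
They converge over $\mathcal E_s$, because $|c|<|p|^{1/(p-1)}$ near $|u|=1$. They are congruent to $1\otimes m_i$ modulo $p$, and $\theta$ acts on them by $p\sigma(\Gamma)$. So they form an integral local basis of $\varphi^*\mathcal L(x)$. Thus $\varphi^*H$ is tame, and $\operatorname{ord}_s(1\otimes\bar w)=p\operatorname{ord}_s\bar w$ on all exterior powers. In particular $\deg\varphi^*H=0$.

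Put $\mathcal L=\mathcal L(1\otimes x)$. It has the basis $b_i=1\otimes p^i\delta^ix$. Modulo $p$ we have $\delta b_i=b_{i+1}$, with $b_n=0$. So the $\mathbb F_p(z)$-linear map $\delta-\delta^p$ is a single nilpotent block. The invariant subspaces are therefore the $X_k=\langle\bar b_k,\dots,\bar b_{n-1}\rangle$.

Divide the inclusion $\bigwedge^k\mathcal L\subset\bigwedge^k\varphi^*\mathcal L(x)$ by $p^{\binom k2}$ and reduce modulo $p$. The resulting map sends stalks into stalks. It induces a bijection from $\det(\overline{\mathcal L}/X_k)$ onto the line spanned by $1\otimes\det F_k(\bar x)$, which has degree $p\,d_k(\bar x)$. The inequality follows from (D).

Suppose finally that $m_i\in F_{i+1}(x)\otimes\mathcal E_s$. Then $\theta^jm_i$ is an integral combination of the $\delta^lx$ with $l\le\min(i+j,n-1)$. Also $v_p(c^j/j!)\ge\min(j,p-1)$. Hence $p^im_i^\sigma\in\mathcal L_s$, and its reduction lies in the stalk. Our map sends the wedge of the first $k$ of these vectors to a vector of order zero. So it is bijective on stalks, and equality holds. ∎

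Call a lattice in a tame module of degree zero *stable* if its reduction has exactly one invariant subspace $X_k$ of each codimension $k$, and the sequence $(-\deg X_k)$ is positive.

We shall pass from characteristic $p$ to characteristic zero as follows. A line in $\bigwedge^k\overline{\mathcal L(e)}$ has a generator whose coordinates in the basis given by $\mathbf e$ are coprime polynomials, of maximal degree $b$, say. Its order is zero outside $S$, is $O(1)$ at the finite points of $S$, and is $-b+O(1)$ at infinity, uniformly in $p$. So $b$ is bounded if the line has nonnegative degree.

On vectors of bounded degree, the following are constructible conditions on the coefficients: decomposability, invariance of the line, cyclicity, and inequalities on $\deg$ or on the $d_k$. They are defined over a ring of integers with finitely many primes inverted, independently of $p$. By Chevalley's theorem:

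**(L)** *If such conditions can be met modulo infinitely many primes, they can be met over $\overline{\mathbb Q}$.*

**Lemma 6.2.** *For almost every $p\in\mathcal P$, all the lattices $\mathcal L(e_j)$ are stable, and $\bar e_j$ is positive for $j\ge1$.*

*Proof.* By Lemma 6.1, all the $M_j$ are tame of degree zero. That lemma applies to $\mathcal L(e_j)=\mathcal L(1\otimes e_{j+1})$.

Suppose $\mathcal L(e)$ is not stable for infinitely many $p$. By (L), $M_{\overline{\mathbb Q}}$ then has either a proper nonzero submodule other than $M^\flat$, or a submodule of positive degree. Both are impossible.

If $\mathcal L(e_j)$ is stable, Lemma 6.1 shows that $\bar e_{j+1}$ is positive. This vector is cyclic in every quotient of $\overline{\mathcal L(e_{j+1})}$. So the invariant subspace of codimension $k$ is complementary to $F_k(\bar e_{j+1})$. By (6), its degree is at most $-d_k(\bar e_{j+1})$. Hence $\mathcal L(e_{j+1})$ is stable, and the lemma follows by induction. ∎

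**Lemma 6.3.** *The following holds for almost every $p\in\mathcal P$. Let $\mathcal L\subset M$ be a stable lattice, having an integral local basis at $0$ in which the matrix of $\delta$ has constant term $A(0)$. Then an automorphism of $M$ maps $\mathcal L$ onto $\mathcal L(e)$.*

*Proof.* Let $T\in GL_n(R[1/p])$ express that basis in terms of $\mathbf e$. Then $T(0)$ commutes with $A(0)$.

We first make a reduction in one special case. If $n=2$ and $M$ has a nonzero nilpotent endomorphism $\epsilon$, then $\epsilon(0)$ is a nonzero multiple of $A(0)$, by Lemma 2.3. In that case we apply an automorphism $a+b\epsilon$ to make $T(0)$ scalar.

In all cases, multiply by a power of $p$ so that $\mathcal L\subset\mathcal L(e)$ and $\mathcal L\not\subset p\mathcal L(e)$. Suppose that the induced map of reductions is not bijective. Its kernel $X$ and image $Y$ are proper nonzero invariant subspaces. Stability and (D) give
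$$0\le-\deg X\le\deg Y\le0 .$$
So $L$ is reducible and both subspaces have codimension one, whence $n=2$. Moreover $\overline{\mathcal L}/X\to Y$ is bijective on stalks. In particular $T(0)$ has rank one modulo $p$.

By uniqueness, $X$ and $Y$ are the reductions of $M^\flat$. By (D), the stalks of $\overline{\mathcal L}/X$ and $Y$ are those of the rank one modules $M/M^\flat$ and $M^\flat$, since all these degrees are zero. So these two modules have the same exponents modulo $\mathbb Z$, and they are isomorphic. Then $M$ has a nonzero nilpotent endomorphism, and $T(0)$ is scalar. This is a contradiction. ∎

**Proposition 6.4.** *If $\mathcal P$ is infinite, there is a positive vector $e^*$ of the form (7).*

*Proof.* We have $e_h\in M_h=M$, and the basis $(\delta^ie_h)$ is local at $0$ by (T). By Lemmas 6.2 and 6.3, after applying an automorphism, $\mathcal L(e_h)=\mathcal L(e)$ and $\bar e_h$ is positive. The transition matrix lies in $GL_n(R)$, and its value at $0$ commutes with $A(0)$. So the coordinates of $\bar e_h$ are regular at $0$, and the first does not vanish there. By (L), there is a positive vector $e^*$ of the form (7) over $\overline{\mathbb Q}(z)$.

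Its Galois conjugates are positive too. If $L$ is irreducible or $n\ge3$, Lemma 5.2 shows that $e^*/c_0$ is defined over $\mathbb Q(z)$.

If $L$ is reducible and $n=2$, rescale so that $e^*\equiv e\bmod M^\flat$, which preserves the form (7). The quotient by $M^\flat$ has degree zero. So positivity now means that $\operatorname{ord}_se^*\ge\operatorname{ord}_s(e\bmod M^\flat)$ for all $s$. The average of the conjugates of $e^*$ has the same property. ∎

**Proposition 6.5.** *If $e$ is positive, then (c) implies (b′) for almost every $p\in\mathcal P$.*

*Proof.* Write $\varphi^*M\cong M\otimes\chi$. By Lemma 2.3, $\chi$ is tame, and comparing determinants gives $\deg\chi=0$. Let $\mathcal X$ be a lattice in $\chi$, and let $x_0$ be a horizontal generator of $\mathcal X_0$.

By the case of equality in Lemma 6.1, $\mathcal L(1\otimes e)$ is stable. Tensoring with $\mathcal X^{-1}$ preserves stability. By Lemma 6.3, we may choose the isomorphism so that $\mathcal L(e)\otimes\mathcal X=\mathcal L(1\otimes e)$.

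This lattice has the two integral local bases $\mathbf e\otimes x_0$ and $(1\otimes p^i\delta^ie)$ at $0$. Let $T\in GL_n(R)$ express the first in terms of the second. Then $T(0)$ commutes with $A(0)$, so it is upper triangular and $T_{1,1}(0)$ is a unit. The matrix
$$\Phi=T_{1,1}(0)^{-1}\,T\operatorname{diag}(1,p,\dots,p^{n-1})$$
satisfies (1) with $h=1$, and has the properties in (b′). ∎

## 7. Proof of Theorems 1.1 and 1.2

Part (1) of Theorem 1.1 was proved in Section 4. For the rest we may assume that $\mathcal P$ is infinite.

Let $e^*$ be given by Proposition 6.4. Let $L^*$ be its annihilator and $q^*$ its canonical coordinate. By Lemma 5.1 all $d_k(L^*)\ge0$, which proves (1) of Theorem 1.2. The operators $L$ and $L^*$ define the same module, so $L^*$ is minimal and they satisfy (c) at the same primes.

Put $\kappa=\omega-\omega^*\in z\mathbb Q[[z]]$. This series does not depend on $p$, and
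$$q=q^*\exp\kappa .$$
By (3), (7) and Proposition 3.2, $\kappa\in zR$ for almost every $p\in\mathcal P$.

**Proof of (2) of Theorem 1.1.** Suppose (c) holds. By Proposition 6.5, $L^*$ has a structure $\Phi^*$ as in (b′). Write $\mathbf e=U\mathbf e^*$. For almost every $p$ we have $U\in GL_n(R)$, and $U(0)$ is upper triangular. So $U\Phi^*\varphi(U)^{-1}$ is a $p$-integral Frobenius structure for $L$ with $\phi_{1,1}(0)=1$. By (5) and (2), $q^p\in R$.

**Proof of (b′)⇒(a′).** The right side of (5) lies in $pR$, so (2) gives $q\in R$.

**Proof of (c′)⇒(b′).** The vector $e$ is positive. This holds by definition if $L$ is reducible of order two, and by Lemma 5.2, applied to $e$ and $e^*$, otherwise. So Proposition 6.5 applies.

**Proof of (2) of Theorem 1.2.** Suppose some $d_k(L)<0$. By Lemma 5.3, $\kappa\neq0$. Write $\kappa=cz^m+\cdots$ with $c\in\mathbb Q^\times$. For almost every $p\in\mathcal P$ satisfying (c), the number $c$ is a unit, $\kappa\in zR$, and $q^*\in z+z^2R$ by the two implications just proved. Now
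$$\exp\kappa\equiv\sum_{j<p}\frac{\kappa^j}{j!}+\frac{c^p}{p!}z^{mp}\pmod{z^{mp+1}} .$$
So the coefficients of $q$ are integral up to $z^{mp}$, and that of $z^{mp+1}$ has valuation $-1$.

**Proof of (a′)⇒(c′).** If $q\in R$, then (c) holds by (1) of Theorem 1.1. By the preceding paragraph, apart from finitely many $p$ this is possible only if all $d_k(L)\ge0$. ∎

*Proof of Corollary 1.3.* For every prime, the recurrences for $\mathfrak f$ and $\mathfrak g$ show that the coefficient of $z^j$ has valuation at least $-O(j)$. So $q$ has positive $p$-adic radius of convergence. Hence $q(Nz)\in\mathbb Z[[z]]$ for some $N$ exactly when $q$ is $p$-integral for almost every $p$. Now apply (3) of Theorem 1.1. ∎

## References

[Be] P. Berthelot, *Géométrie rigide et cohomologie des variétés algébriques de caractéristique $p$*, Mém. Soc. Math. France 23 (1986).

[BV] F. Beukers, M. Vlasenko, *On $p$-integrality of instanton numbers*, arXiv:2109.10427.

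[COS] P. Candelas, X. de la Ossa, D. van Straten, *Local zeta functions from Calabi–Yau differential equations*, arXiv:2104.07816.

[Ch] G. Christol, *Un théorème de transfert pour les disques singuliers réguliers*, Astérisque 119–120 (1984).

[De] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.

[DGS] B. Dwork, G. Gerotto, F. Sullivan, *An introduction to $G$-functions*, Ann. of Math. Studies 133, 1994.

[DHT] C. Doran, A. Harder, A. Thompson, *Hodge numbers from Picard–Fuchs equations*, arXiv:1612.09439.

[dJ] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).

[DRR] E. Delaygue, T. Rivoal, J. Roques, *On Dwork's $p$-adic formal congruences theorem and hypergeometric mirror maps*, Mem. Amer. Math. Soc. 246 (2017).

[EKMZ] A. Eskin, M. Kontsevich, M. Möller, A. Zorich, *Lower bounds for Lyapunov exponents of flat bundles on curves*, Geom. Topol. 22 (2018).

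[Ke] K. Kedlaya, *$p$-adic differential equations*, Cambridge Univ. Press, 2010.

[KR] C. Krattenthaler, T. Rivoal, *On the integrality of the Taylor coefficients of mirror maps*, Duke Math. J. 151 (2010).

[LSZ] G. Lan, M. Sheng, K. Zuo, *Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups*, J. Eur. Math. Soc. 21 (2019).

[LY] B. Lian, S.-T. Yau, *Mirror maps, modular relations and hypergeometric series I*, arXiv:hep-th/9507151.

[Ro] J. Roques, *On generalized hypergeometric equations and mirror maps*, Proc. Amer. Math. Soc. 142 (2014).

[Si] C. Simpson, *Iterated destabilizing modifications for vector bundles with connection*, Contemp. Math. 522 (2010).

[Ts] N. Tsuzuki, *Minimal slope conjecture of $F$-isocrystals*, Invent. Math. 231 (2023).

[V1] D. Vargas-Montoya, *$p$-Integrality of canonical coordinates*, arXiv:2306.03495.

[V2] D. Vargas-Montoya, *Algébricité modulo $p$, séries hypergéométriques et structures de Frobenius forte*, arXiv:1911.09486.

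[Vo] V. Vologodsky, *Integrality of instanton numbers*, arXiv:0707.4617.
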